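\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}[1]{\gamma(s,#1,\wedge^2\otimes\mu,\psi)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[The exterior square converse theorem: a short proof]
{The exterior square converse theorem for simple supercuspidal
representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

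\begin{document}

\begin{abstract}
We give a short proof of the local converse theorem of Ye and Zelingher for
simple supercuspidal representations of $\GL_n$. The twisted exterior square
gamma factors are found by integrating over lower triangular matrices, where
the Jacquet-Shalika integrand becomes a characteristic function.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field and let $n\ge2$. Jacquet's local
converse conjecture, now a theorem of Chai \cite{Chai} and Jacquet-Liu
\cite{JL}, says that an irreducible generic representation of $\GL_n(F)$ is
determined by its central character and its Rankin-Selberg gamma factors
against the generic representations of $\GL_r(F)$, $r\le\lfloor n/2\rfloor$.
A conjecture going back to Ramakrishnan \cite{Ram}, formulated in
\cite[Conjecture 1.2]{YZ}, proposes that for unitarizable supercuspidal
representations one may use instead the gamma factors of exterior powers,
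twisted by characters. Adrian and Stevens \cite{AS} have shown that this fails
for $\GL_4(F)$ in odd residual characteristic. For simple supercuspidal
representations, however, Ye and Zelingher \cite{YZ} obtained a positive
result that involves the exterior square alone.

Let $\ff$ be the residue field of $F$, of cardinality $q$, and fix a
uniformizer $\varpi$ and an additive character $\psi$ of conductor $(\varpi)$.
The simple supercuspidal representations of $\GL_n(F)$ with a given tamely
ramified central character $\omega$ are indexed by pairs $(t_0,\zeta)$. Here
$t_0\in\ff^\times$, and $\zeta^n=\omega(t^{-1}\varpi)$ for a lift $t$ of $t_0$.

\begin{thm}[{Ye-Zelingher \cite[Theorem 1.3]{YZ}}]\label{thm:main}
Let $\pi$ and $\pi'$ be simple supercuspidal representations of $\GL_n(F)$,
both with central character $\omega$, indexed by $(t_0,\zeta)$ and
$(t_0',\zeta')$. Assume that either
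\begin{enumerate}
\item $n=2m$ and $\gcd(m-1,q-1)=1$, or
\item $n=2m+1$ and $\gcd(m,q-1)=1$.
\end{enumerate}
If $\gam{\pi}=\gam{\pi'}$ for all unitary tamely ramified characters $\mu$ of
$F^\times$, then $t_0=t_0'$ and $\zeta=\pm\zeta'$. If $n$ is odd, then
$\zeta=\zeta'$.
\end{thm}

The difficulty lies in computing the gamma factors. In \cite{YZ}, which has
the only earlier proof known to us, the Jacquet-Shalika integral of an explicit
Whittaker function is written in Iwasawa coordinates and the whole support of
the integrand is determined. This takes two estimates of Jacquet and Shalika on
Iwasawa decompositions \cite[Section 5]{JS}, an analysis of Bruhat cells over
$\ff$ from \cite{YZ0}, and a count of the points in those cells.

Our proof needs none of these. Up to a null set, the Jacquet-Shalika integral
runs over lower triangular matrices. If the Schwartz function confines the last
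row to $(0,\dots,0,1)$ modulo $\varpi$, then the integrand is a characteristic
function and the integral is a volume (Lemma \ref{lem:volume}). Changes of
variables reduce the dual integral to the same volume, which therefore cancels
and is never computed. The same lemmas serve both parities of $n$, and there is
no restriction on $F$.

Several ingredients are borrowed. The Whittaker function is that of Adrian-Liu
\cite{AL}, a case of the construction of Pa\v{s}k\=unas-Stevens \cite{PS}. We
use the same translate of it as \cite{YZ}, and for odd $n$ the same Schwartz
function. The idea of exploiting its small support on the mirabolic subgroup,
and of moving the rest of the integral there by the inducing subgroup, comes
from the Rankin-Selberg computation of \cite{PS}; see also \cite{KM} and, for
Asai integrals, \cite{AKMSS}. Integration over the open Bruhat cell is a
standard device in arguments with Howe vectors.

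Section \ref{sec:prelim} contains the definitions. The gamma factors are
computed in Section \ref{sec:comp}. In Section \ref{sec:converse} we deduce
Theorem \ref{thm:main}, and observe that its coprimality hypothesis is
necessary.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}

Write $\oo$ for the ring of integers of $F$ and $\pp=\varpi\oo$, with
$|\varpi|=q^{-1}$ and $\vol(\oo)=1$. The character $\psi$ is trivial on $\pp$
and non-trivial on $\oo$. A character of $F^\times$ is tamely ramified if it is
trivial on $1+\pp$. We then view its restriction to $\oo^\times$ as a character
of $\ff^\times$.

In $G_r=\GL_r(F)$, let $N_r$ be the upper unipotent subgroup, $B_r^-$ the lower
triangular subgroup, $K_r^1=I_r+M_r(\pp)$, and $w_r$ the antidiagonal
permutation matrix. Put $\psi(u)=\psi(\sum_iu_{i,i+1})$ for $u\in N_r$. Let
$I_r^+$ be the group of integral matrices that are upper unipotent modulo
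$\pp$. Clearing the entries above the diagonal by row operations, starting with
the last column, gives the Iwahori factorization
\begin{equation}\label{eq:iwahori}
I_r^+=N_r(\oo)\,(B_r^-\cap K_r^1).
\end{equation}
Let $\mathcal B_r$ and $\mathcal N_r^-$ be the spaces of upper triangular and
of strictly lower triangular matrices in $M_r(F)$. Vectors are rows, with
standard basis $\eps_1,\eps_2,\dots$. Right translation of functions is denoted
by $R$.

Throughout, $m=\lfloor n/2\rfloor$, $L=\varpi\oo^m\subset F^m$, and $\mu$ is a
unitary tamely ramified character of $F^\times$.

\subsection{The twisted Jacquet-Shalika integral}

We use the definitions of \cite[Section 2.2]{YZ}. Let $\sigma\in G_{2m}$ be the
permutation matrix with ones in the positions $(2i-1,i)$ and $(2i,m+i)$, for
$1\le i\le m$. It commutes with $w_{2m}$. Put
\[
\bu(X)=\begin{pmatrix}I_m&X\\&I_m\end{pmatrix},\quad
\bd(g)=\begin{pmatrix}g&\\&g\end{pmatrix},\quad
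\tau=\begin{pmatrix}&I_m\\I_m&\end{pmatrix},\quad
\bl(Z)=\begin{pmatrix}I_m&&\\&I_m&\\&Z&1\end{pmatrix}.
\]
For odd $n$ we embed $G_{2m}$ in $G_n$ by $x\mapsto\diag(x,1)$.

Let $\pi$ be an irreducible generic representation of $G_n$, let $V$ lie in its
Whittaker model $\mathcal W(\pi,\psi)$, and let $\phi$ be a Schwartz function
on $F^m$. The Jacquet-Shalika integral $J(s,V,\phi,\mu,\psi)$ is
\begin{align*}
&\int V\bigl(\sigma\bu(X)\bd(g)\bigr)\psi(-\tr X)\,\phi(\eps_mg)\,
 \mu(\det g)|\det g|^{s}\,dX\,dg &&(n=2m),\\
&\int V\bigl(\sigma\bu(X)\bd(g)\bl(Z)\bigr)\psi(-\tr X)\,\phi(Z)\,
 \mu(\det g)|\det g|^{s-1}\,dX\,dZ\,dg &&(n=2m+1).
\end{align*}
The variables range over $X\in\mathcal B_m\backslash M_m(F)$, $Z\in F^m$ and
$g\in N_m\backslash G_m$, with fixed invariant measures. We abbreviate
\[
J(V,\phi)=J(s,V,\phi,\mu,\psi),\qquad
J^*(V',\phi)=J(1-s,V',\phi,\mu^{-1},\psi^{-1}),
\]
where $V'$ is a $\psi^{-1}$-Whittaker function. These integrals converge
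absolutely for $\operatorname{Re}s\gg0$ and $\operatorname{Re}s\ll0$
respectively, and extend to rational functions of $q^{-s}$ \cite{JS,CM}. Set
\[
\widetilde V(x)=V(w_n\,{}^tx^{-1}),\qquad
\widehat\phi(y)=q^{m/2}\int_{F^m}\phi(x)\psi(x\,{}^ty)\,dx .
\]
The gamma factor is defined by the functional equation
\begin{equation}\label{eq:fe}
J^*\bigl(R(\tau)\widetilde V,\widehat\phi\,\bigr)=\gam{\pi}\,J(V,\phi)
\qquad\text{for all }V,\phi.
\end{equation}
This equation is due to Matringe \cite[Theorem 4.1]{Mat} and Cogdell-Matringe
\cite[Theorem 3.1]{CM}; the version with $\mu$ is recorded in
\cite[Section 2.2]{YZ}.

For $a\in G_m$ and either parity of $n$, we have
\begin{equation}\label{eq:equiv}
J^*\bigl(R(\bd(a))V',\phi\bigr)
=\mu(\det a)|\det a|^{s-1}\,J^*\bigl(V',\phi(\,\cdot\,a^{-1})\bigr).
\end{equation}
To see this, replace $g$ by $ga^{-1}$. For odd $n$, also use
$\bl(Z)\bd(a)=\bd(a)\bl(Za)$ and replace $Z$ by $Za^{-1}$. Note that
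$\one_C(\,\cdot\,a^{-1})=\one_{Ca}$ for $C\subset F^m$.

\subsection{Simple supercuspidal representations}

Fix $\omega$, $t$ and $\zeta$ as in the introduction, and put
\[
\rho=t^{-1}\varpi,\qquad
g_r=\begin{pmatrix}&I_{r-1}\\ \rho&\end{pmatrix}\in G_r .
\]
Thus $g_r^r=\rho I_r$, $\det g_r=(-1)^{r-1}\rho$, and
$(x_1,\dots,x_r)g_r=(\rho x_r,x_1,\dots,x_{r-1})$. The group
$H=F^\times\langle g_n\rangle I_n^+$ has the character
\[
\chi(\lambda g_n^jk)=\omega(\lambda)\,\zeta^j\,
\psi\bigl(k_{12}+\dots+k_{n-1,n}+\rho^{-1}k_{n1}\bigr)
\qquad(\lambda\in F^\times,\ j\in\mathbb Z,\ k\in I_n^+).
\]
The simple supercuspidal representation indexed by $(t_0,\zeta)$ is the
compactly induced representation $\pi=\mathrm{ind}_H^{G_n}\chi$
\cite[Section 4.3]{KL}. By \cite[Section 3.3]{AL}, $\mathcal W(\pi,\psi)$
contains the function $W$ that vanishes outside $N_nH$ and satisfies
\begin{equation}\label{eq:W}
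W(uh)=\psi(u)\chi(h)\qquad(u\in N_n,\ h\in H).
\end{equation}
We will apply \eqref{eq:fe} to $W_0=R(\sigma^{-1})W$.

\section{Computation of the twisted exterior square gamma factors}
\label{sec:comp}

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:support}
Let $b\in B_n^-$ satisfy $\eps_nb\equiv\eps_n\pmod\pp$ and $b_{n1}=0$. Then
$W(b)=1$ if $b\in K_n^1$, and $W(b)=0$ otherwise.
\end{lem}

\begin{proof}
If $b\in K_n^1$, then $b\in I_n^+$ and $W(b)=\chi(b)=\psi(0)=1$. Conversely,
suppose $W(b)\ne0$. Write $b=u\lambda g_n^jk$ with $u\in N_n$,
$\lambda\in F^\times$, $1\le j\le n$ and $k\in I_n^+$. Comparing last rows,
\[
\lambda\rho\,\eps_j=\eps_nbk^{-1}\equiv\eps_n\pmod\pp .
\]
So $j=n$, and $\lambda g_n^j$ is the scalar $\lambda\rho\in1+\pp$. Hence $b$
lies in $N_nI_n^+$, which is $N_n(B_n^-\cap K_n^1)$ by \eqref{eq:iwahori}.
Since $N_n\cap B_n^-$ is trivial, $b\in K_n^1$.
\end{proof}

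The group $B_m^-$ embeds in $N_m\backslash G_m$ as the open Bruhat cell, whose
complement has measure zero. Also
$\mathcal N_m^-\cong\mathcal B_m\backslash M_m(F)$. We may therefore take
$g\in B_m^-$ and $X\in\mathcal N_m^-$ in the Jacquet-Shalika integral. For the
resulting measures, put
\[
v=\vol(B_m^-\cap K_m^1)\cdot\vol\bigl(\mathcal N_m^-\cap M_m(\pp)\bigr).
\]
Both sets are non-empty, compact and open, so $0<v<\infty$.

\begin{lem}\label{lem:volume}
If $n=2m$, then $J(W_0,\one_{\eps_m+L})=v$. If $n=2m+1$, then
$J(W_0,\one_L)=q^{-m}v$.
\end{lem}

\begin{proof}
The matrix $\sigma\bu(X)\bd(g)\sigma^{-1}\in G_{2m}$ is made of the
$2\times2$ blocks
\begin{equation}\label{eq:blocks}
\begin{pmatrix}g_{ij}&(Xg)_{ij}\\0&g_{ij}\end{pmatrix},\qquad1\le i,j\le m.
\end{equation}
For $g\in B_m^-$ and $X\in\mathcal N_m^-$ it is lower triangular, because $Xg$
is strictly lower triangular. Let $b$ be the argument of $W$ in the integrand.
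For even $n$, $b$ is the matrix just described, and its last row is
$(0,g_{m1},\dots,0,g_{mm})$. For odd $n$, $b$ is obtained from that matrix by
adjoining a zero column and then the last row $(0,Z_1,\dots,0,Z_m,1)$.

In both cases, Lemma \ref{lem:support} applies to $b$ wherever the Schwartz
function is non-zero. So the integrand vanishes unless $g\in K_m^1$,
$X\in M_m(\pp)$ and, for odd $n$, $Z\in L$. On that set each of its factors
equals $1$. Finally, $\vol(L)=q^{-m}$.
\end{proof}

Let $W^*$ be the function \eqref{eq:W} built from
$(\psi^{-1},\omega^{-1},t,\zeta^{-1})$, so that
$W^*(uh)=\psi(u)^{-1}\chi(h)^{-1}$, and put $W_0^*=R(\sigma^{-1})W^*$. As $v$
depends only on the measures, Lemma \ref{lem:volume} also holds with $J^*$ and
$W_0^*$ in place of $J$ and $W_0$.

\begin{lem}\label{lem:dual}
We have
\[
R(\tau)\widetilde{W_0}=
\begin{cases}
R(\bd(w_m))\,W_0^*&\text{if }n=2m,\\
\zeta^{2m}\,R(\bd(\rho w_m))\,W_0^*&\text{if }n=2m+1.
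\end{cases}
\]
\end{lem}

\begin{proof}
The anti-automorphism $x\mapsto w_n\,{}^tx\,w_n$ reflects a matrix in its
antidiagonal. It preserves $N_n$ and $I_n^+$, fixes $g_n$ and the scalars,
permutes the superdiagonal entries and fixes the $(n,1)$ entry. So it preserves
$(N_n,\psi)$ and $(H,\chi)$. Composing with inversion gives
$W(w_n\,{}^tx^{-1}w_n)=W^*(x)$. Since permutation matrices are orthogonal,
\[
\widetilde{W_0}(x\tau)=W(w_n\,{}^tx^{-1}\tau\sigma^{-1})
=W^*(x\tau\sigma^{-1}w_n).
\]
Now $\tau\sigma^{-1}w_{2m}=\tau w_{2m}\sigma^{-1}=\bd(w_m)\sigma^{-1}$, which
proves the even case. In the odd case $g_n^{-2m}=\rho^{-1}g_n$, so
$w_n=\diag(\rho w_{2m},1)\,g_n^{-2m}$ and
\[
\tau\sigma^{-1}w_n=\bd(\rho w_m)\,\sigma^{-1}g_n^{-2m}.
\]
Right translation by $g_n^{-2m}$ multiplies $W^*$ by $\zeta^{2m}$.
\end{proof}

\subsection{The even case}

\begin{thm}\label{thm:even}
Let $n=2m$. Put $\xi=\zeta^2\mu((-1)^{m-1}\rho)$ and $z=\xi^{-1}q^{s-1}$, and
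let $\eta$ be the character $\omega\mu^m$ of $\ff^\times$. Then
\[
\gam{\pi}=\mu(\det w_m)\,\bigl(\xi q^{\frac12-s}\bigr)^{m-1}\,q^{-\frac12}
\sum_{\lambda\in\ff^\times}\eta(\lambda)^{-1}
\Bigl(\psi(\lambda)+\frac{z}{1-z}\Bigr).
\]
\end{thm}

\begin{proof}
Take $V=W_0$ and $\phi=\one_{\eps_m+L}$ in \eqref{eq:fe}. Then
$\widehat\phi(y)=q^{-m/2}\psi(y_m)\one_{\oo^m}(y)$. By Lemma
\ref{lem:volume}, Lemma \ref{lem:dual}, and \eqref{eq:equiv} with $a=w_m$,
\begin{equation}\label{eq:even}
v\,\gam{\pi}=\mu(\det w_m)\,q^{-m/2}J^*(W_0^*,\Phi),\qquad
\Phi(y)=\psi(y_1)\one_{\oo^m}(y).
\end{equation}

Let $\lambda$ run over representatives of $\ff^\times$ in $\oo^\times$, let
$j\in\mathbb Z$, and put $C_{\lambda,j}=(\eps_m+L)\lambda g_m^j$. By
\eqref{eq:blocks}, $\sigma\bd(g_m)\sigma^{-1}=g_{2m}^2$. So
$R(\bd(\lambda g_m^j))$ multiplies $W_0^*$ by
$\omega(\lambda)^{-1}\zeta^{-2j}$, and \eqref{eq:equiv} with
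$a=\lambda g_m^j$ gives
\begin{equation}\label{eq:cell}
J^*(W_0^*,\one_{C_{\lambda,j}})
=\eta(\lambda)^{-1}z^j\,J^*(W_0^*,\one_{\eps_m+L})
=\eta(\lambda)^{-1}z^j\,v .
\end{equation}

Consider the decreasing chain of lattices $L_j=Lg_m^{j-1}$, whose intersection
is zero. Since $L_0=\oo\eps_m+L$ and $L_1=L$, we have
$L_j\setminus L_{j+1}=\bigsqcup_\lambda C_{\lambda,j}$ for $j=0$, and hence for
all $j$. Moreover,
\[
L_{1-m}=\oo^m,\qquad L_{2-m}=\pp\times\oo^{m-1},\qquad
C_{\lambda,1-m}=\lambda\eps_1+L_{2-m}.
\]
Thus the sets $C_{\lambda,j}$ with $j\ge1-m$ partition $\oo^m\setminus\{0\}$.
On $C_{\lambda,j}$ the function $\Phi$ equals $\psi(\lambda)$ if $j=1-m$, and
$1$ if $j>1-m$. The vector $\eps_mg$ is never zero. So for
$\operatorname{Re}s\ll0$, absolute convergence and \eqref{eq:cell} give
\[
J^*(W_0^*,\Phi)=v\,z^{1-m}\sum_{\lambda}\eta(\lambda)^{-1}
\bigl(\psi(\lambda)+z+z^2+\cdots\bigr).
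\]
Substitute this in \eqref{eq:even}, and use
$q^{-m/2}z^{1-m}=(\xi q^{\frac12-s})^{m-1}q^{-\frac12}$.
\end{proof}

\subsection{The odd case}

\begin{thm}\label{thm:odd}
Let $n=2m+1$ and put $\xi=\zeta^2\mu(\rho)$. Then
\[
\gam{\pi}=\mu(\det w_m)\,\bigl(\xi q^{\frac12-s}\bigr)^m .
\]
\end{thm}

\begin{proof}
Take $V=W_0$ and $\phi=\one_L$ in \eqref{eq:fe}. Then
$\widehat\phi=q^{-m/2}\one_{\oo^m}$. Since $\oo^m\rho w_m=L$, Lemma
\ref{lem:dual} and \eqref{eq:equiv} with $a=\rho w_m$ give
\[
\gam{\pi}\,J(W_0,\one_L)
=\zeta^{2m}q^{-m/2}\,\mu(\rho^m\det w_m)\,q^{m(1-s)}\,J^*(W_0^*,\one_L).
\]
Both integrals equal $q^{-m}v$ by Lemma \ref{lem:volume}.
\end{proof}

\begin{rem}
The sum in Theorem \ref{thm:even} is a Gauss sum if $\eta\ne1$, and is
$(qz-1)/(1-z)$ if $\eta=1$. So we recover the gamma factors of
\cite[Theorems 3.6 and 3.8]{YZ}, apart from the sign $\mu(\det w_m)$. The
computation there starts from a form of the dual integral
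\cite[Proposition 2.3]{YZ} that results from substituting
$g\mapsto w_m\,{}^tg^{-1}$ in the definition and leaving out this sign. The
sign does not depend on $\pi$, so Theorem \ref{thm:main} is the same statement
in either normalization.
\end{rem}

\section{The local converse theorem}\label{sec:converse}

Put $e=m-1$ if $n=2m$, and $e=m$ if $n=2m+1$. Then $n-2e$ is $2$ or $1$
respectively, and the hypothesis of Theorem \ref{thm:main} is
$\gcd(e,q-1)=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:even} and \ref{thm:odd},
\[
\lim_{s\to-\infty}q^{e(s-\frac12)}\gam{\pi}=\mu(\det w_m)\,A\,\xi^e,
\]
where $A=1$ for odd $n$, and
$A=q^{-1/2}\sum_\lambda\eta(\lambda)^{-1}\psi(\lambda)$ for even $n$. This
Gauss sum is $-1$ or has absolute value $\sqrt q$, so $A\ne0$. Also $A$ is the
same for $\pi$ and $\pi'$. Hence $\xi^e=\xi'^e$, where $\xi'$ is attached to
$\pi'$. That is,
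\[
(\zeta/\zeta')^{2e}=\mu(t/t')^e\qquad\text{for all }\mu .
\]
Taking $\mu=1$ gives $(\zeta/\zeta')^{2e}=1$. Every character of $\ff^\times$
comes from some $\mu$, so $(t_0/t_0')^e=1$. As $\gcd(e,q-1)=1$, we get
$t_0=t_0'$. Then $\zeta^n=\omega(t^{-1}\varpi)=\zeta'^n$, and therefore
$(\zeta/\zeta')^{n-2e}=1$. This says that $\zeta=\pm\zeta'$ for even $n$, and
$\zeta=\zeta'$ for odd $n$.
\end{proof}

\begin{rem}
The conclusion fails whenever $\gcd(e,q-1)>1$. Choose $c\in\ff^\times$ with
$c\ne1$ and $c^e=1$, and $\delta\in\mathbb C^\times$ with
$\delta^{n-2e}=\omega(c)$. Then $\delta^{2e}=1$ and $\delta^n=\omega(c)$. So
$(ct_0,\zeta/\delta)$ indexes a simple supercuspidal representation $\pi'$ with
central character $\omega$. For every $\mu$ we have $\xi/\xi'=\delta^2\mu(c)$,
and thus $\xi^e=\xi'^e$. This makes the gamma factors of $\pi$ and $\pi'$ equal
if $n$ is odd, or if $n$ is even and $\eta\ne1$. If $n$ is even and $\eta=1$,
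then $c^m=c$ gives $\xi/\xi'=\eta(c)=1$, and they are equal again.
\end{rem}

\end{document}
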